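# Threshold-Free Matter Wave Bistability in a Cavity-Coupled Spin-1 Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a spin-1 Bose-Einstein condensate in a driven ring cavity supports matter wave bistability of full population contrast at arbitrarily small photon number. Cavity backaction makes the polar and twin-Fock states coexisting attractors. Working with the full quantum master equation, we prove that both survive photon shot noise for a time exponentially long in the atom number. Neither the bistable range of detunings nor the exponent depends on the pump intensity.

---

Bistability allows a driven system to store information and to recover it after a disturbance. Ultracold atoms in optical cavities are a natural setting in which to ask how little light this requires, because their collective response is nonlinear even at the level of one photon [1,2]. At that level, however, quantum noise is strong. With a single atom it causes spontaneous switching and leaves only remnants of the classical bistability [3].

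Zhou, Pu, Ling and Zhang [4] proposed using the spin of a condensate. They found that the light shift of less than one photon, competing with spin-exchange collisions, makes the spin populations strongly bistable. Later work treated spin domains [5] and parametric driving [6]. The analysis of Ref. [4] eliminates the cavity adiabatically. Its branches belong to a conservative dynamics and require a minimum pump intensity, and the effect of cavity noise was left open. A subsequent study of measurement backaction, also with the cavity eliminated, found that the condensate ends up fully mixed [7].

In this work we remove the intensity threshold and include the noise exactly. We place the pump frequency between the cavity resonances of the lowest and highest spin states, so that the light drives nearby states toward each of them. Kohler *et al.* [8] demonstrated cavity stabilization of either extreme of a collective spin. Wolf *et al.* [9] used a spin-dependent detuning to lock a spin to a single set point, and our feedback is of their type with the sign reversed. Switching exponents have been obtained from semiclassical balance equations for oscillators [10]. For collective spins they have recently been obtained from instantons [11] and conjectured from hidden time-reversal symmetry [12]. Here we prove capture, retention and switching bounds for the spinor condensate, uniformly down to zero pump intensity.

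Our model is that of Ref. [4], with $N$ spin-1 bosons in one spatial mode. In units where $\hbar$ and the cavity field decay rate $\kappa$ equal one,

$$
\dot\rho=-i[\hat H,\rho]+2\hat a\rho\hat a^\dagger-\hat n\rho-\rho\hat n,\qquad
\hat H=\hat H_0+\hat V\hat n+i\eta(\hat a^\dagger-\hat a),\tag{1}
$$

$$
\hat H_0=\frac{\lambda}{N}\sum_{i<j}\hat{\mathbf s}_i\cdot\hat{\mathbf s}_j+q\sum_i(\hat s_i^z)^2,\qquad \hat V=U\hat y-\delta .
$$

Here $\hat n=\hat a^\dagger\hat a$, and $\hat y=(\hat N_++\hat N_-)/N$ is the fraction of atoms coupled to the light. The parameters are the spin-exchange energy $\lambda$, the quadratic Zeeman shift $q$, the collective cavity shift $U=NU_0$, the pump-cavity detuning $\delta$ and the pump amplitude $\eta$. We normalize $\lambda$ to reproduce the mean-field energy of Ref. [4]. The cavity starts empty, and the atoms start in any state with conserved magnetization $M=N_+-N_-=0$.

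With $\Lambda=q+3|\lambda|$, we assume $0<\eta\le1$ and

$$
q\ge2|\lambda|>0,\qquad \varepsilon\equiv(4+|U|)\Lambda\le\tfrac1{15},\qquad U<\delta<0.\tag{2}
$$

The values $\lambda=10^{-3}$, $q=2\lambda$, $U=-5$ of Ref. [4] give $\varepsilon=0.045$ and are included.

The moments $n_k=\langle\hat a^{\dagger k}\hat a^k\rangle$ obey $\dot n_k\le-2kn_k+2k\eta\sqrt{n_kn_{k-1}}$, so $n_k\le\eta^{2k}$. Thus the mean photon number never exceeds $\eta^2$, and all photon moments used below are finite.

We also need a bound on $\hat V(\zeta)=e^{i\zeta\hat H_0}\hat Ve^{-i\zeta\hat H_0}$ at complex times. A commutator with $\hat H_0$ turns an $r$-atom operator into a sum of operators on at most $r+1$ atoms. The sum of their norms is at most $r\Lambda$ times the original norm. The $k$th commutator of $\hat y-\frac12$ is therefore bounded by $k!\Lambda^k/2$, and summing the Taylor series gives

$$
\|\hat V(\zeta)-\hat V\|\le\varepsilon|\zeta|/2\qquad(|\zeta|\le2).\tag{3}
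$$

The same bound holds in the classical limit.

Our results are expressed through the mean-field orbits of the condensate *without* light. With $\theta$ the spinor phase, the energy per atom is

$$
h=qy+\lambda y(1-y)(1+\cos\theta).
$$

It satisfies $h\ge qy^2$ and $q-h\ge q(1-y)^2$. The two ends of the energy range, $h=0$ and $h=q$, are therefore the polar state ($y=0$) and the twin-Fock state ($y=1$). For $h=E\in(0,q)$ the motion is periodic, with

$$
\dot y^2=P(y)=4(E-qy)\,[h_1(y)-E],\qquad h_1=qy+2\lambda y(1-y).\tag{4}
$$

Let $\alpha(t)=\sum_k\alpha_ke^{i\omega_kt}$ be the periodic solution of $\dot\alpha=1-(1+iV)\alpha$ on this orbit. A photon scattered into sideband $k$ leaves energy $\omega_k$ with the atoms, which motivates the definitions

$$
\beta(E,s)=\frac2s\sum_k|\alpha_k|^2\left(e^{s\omega_k}-1\right),\qquad b(E)=\beta(E,0).\tag{5}
$$

The function $\beta$ increases strictly with $s$. We show below that it has a zero $s_*(E)$ with $|s_*|<2.4$. This zero is continuous in $E$ and opposite in sign to $b$. We also show that $b<0$ near $E=0$ and $b>0$ near $E=q$. Hence

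$$
S=\max_E\Phi(E)-\max\{\Phi(0),\Phi(q)\}>0,\qquad \Phi(E)=\int_0^Es_*(E')\,dE'.\tag{6}
$$

None of these quantities involves $\eta$ or $N$. We write $\hat h=\hat H_0/N$ and denote probabilities in the exact state $\rho(t)$ by $\Pr_t$.

**Theorem.** Fix parameters obeying (2). The following hold for large $N$, uniformly in $0<\eta\le1$.

*(a) Capture.* Suppose the initial distribution of $\hat h$ concentrates at $E_0\in(0,q)$ as $N\to\infty$. Then at time $t=N\tau/\eta^2$ it concentrates at the solution of $dE/d\tau=b(E)$ with $E(0)=E_0$. In particular, both ends are attractors.

*(b) Retention.* If $b<0$ on $(0,E]$, there are $c,C>0$ such that for all $t\ge t_1\ge0$,

$$
\Pr\nolimits_t(\hat h\ge E)\le C\Pr\nolimits_{t_1}(\hat h\ge E/2)+(1+\eta^2t)\,e^{-cN}.
$$

The corresponding statement holds at the upper end.

*(c) Switching.* Let $\xi>0$, and let $d>0$ be sufficiently small. If $\hat h$ starts within $d$ of one end, the probability of finding it within $d$ of the other end at any time $t$ is at most

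$$
(1+\eta^2t)\,e^{-N(S-\xi)}.
$$

*(d) Optimality.* Suppose $b$ has only one zero in $(0,q)$, which is true for sufficiently small $\Lambda$ at fixed $U$, $\delta$ and $\lambda/q$. Then $S$ cannot be increased in (c). For a state starting between $d/2$ and $d$ from the end with larger $\Phi$, the probability in (c) is at least $e^{-N(S+\xi)}$ at some time $t\le CN/\eta^2$.

We first establish the properties of $\beta$. An overbar denotes the orbit average, and $\|\cdot\|_2$ the root mean square. By (3), $\alpha$ continues analytically to $|\mathrm{Im}\,t|\le2$. For $|s|\le3$ define

$$
\alpha^{(s)}(t)=\alpha(t-is/2),\qquad j_s(t)=-\int_{-1/2}^{1/2}\dot V(t+irs)\,dr .
$$

Since $sj_s=2\,\mathrm{Im}\,V(t-is/2)$, we have $d|\alpha^{(s)}|^2/dt=2\,\mathrm{Re}\,\alpha^{(s)}-(2-sj_s)|\alpha^{(s)}|^2$. Averaging, and subtracting the same identity at $s=0$, gives

$$
\beta=\overline{j_s|\alpha^{(s)}|^2},\qquad b=-\overline{\dot V|\alpha|^2}.\tag{7}
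$$

Equation (4) implies $|\dot V|\le v\equiv|U\lambda|/2$ and $|P''|/2\le\Omega^2\equiv4(q+|\lambda|)^2$, so $|\dddot V|\le\Omega^2|\dot V|$. By (2), $v\le\varepsilon/10$ and $\Omega+5v\le\varepsilon/2$. Put

$$
p=1+iV,\qquad u=-i\dot V/p^2,\qquad r=\dot\alpha-u .
$$

An integration by parts gives $\|\ddot V/p^2\|_2^2\le\Omega^2\|u\|_2^2+2v\|u\|_2\|\ddot V/p^2\|_2$. Hence $\|\dot u\|_2\le(\Omega+4v)\|u\|_2$. The remainder obeys $\dot r=-pr+i\dot V(u+r)/p-\dot u$. Multiplying by $r^*$ and averaging the real part, we find

$$
\|r\|_2\le\frac{\Omega+5v}{1-v}\|u\|_2\le0.51\,\varepsilon\|u\|_2 .
$$

Inserting $\alpha=(1-\dot\alpha)/p$ in (7) yields

$$
b=\overline{\frac{\dot V\,(2\,\mathrm{Re}\,\dot\alpha-|\dot\alpha|^2)}{|p|^2}},\qquad
\left|\,b+\overline{\frac{4V|u|^2}{1+V^2}}\,\right|\le1.2\,\varepsilon\|u\|_2^2 .\tag{8}
$$

Thus $|b|\le2.08\|u\|_2^2$. On the other hand, $2(e^x-1-x)/x^2\ge\max(0,1-|x|/3)$, so for $0<|s|\le3$

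$$
\frac{\beta-b}{s}\ge\Big[\big(\|u\|_2^2-\|u\|_2\|\dot u\|_2\big)^{1/2}-\|r\|_2\Big]^2\ge0.9\|u\|_2^2 .
$$

It follows that $s_*$ exists and $|s_*|<2.4$.

Near an end, $V$ tends uniformly to a constant $V_0$, while $\dot V\to0$ and $\alpha\to1/p_0$ with $p_0=1+iV_0$. We solve $\ddot\alpha+p\dot\alpha=-i\dot V\alpha$ in Fourier components with these limiting coefficients. The error in $\dot\alpha$ is $o(\|\dot V\|_2)$, and (8) becomes

$$
b=-\frac{4V_0}{|p_0|^2}\sum_k\frac{|\dot V_k|^2}{|p_0^2+\omega_k^2|^2}+o(\|\dot V\|_2^2).\tag{9}
$$

Because $\|\ddot V\|_2\le\Omega\|\dot V\|_2$, Jensen's inequality bounds the sum below by $\|\dot V\|_2^2/(|p_0|^2+\Omega^2)^2$. We have $V_0=-\delta>0$ at the lower end and $V_0=U-\delta<0$ at the upper end. This gives the stated signs of $b$.

Next let $\Lambda\to0$ at fixed $U$, $\delta$ and $\lambda/q$. By (8), the zeros of $b$ stay in a compact subinterval of $0<E/q<1$. There

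$$
\alpha(t)=\int_0^\infty\exp\Big[-t'-i\int_{t-t'}^tV\Big]dt'
$$

is smooth in the orbit angle, in $E/q$ and in $\Lambda$, down to $\Lambda=0$. So $b/\Lambda^2$ converges, together with its derivative in $E/q$. By (8), the limit is a nonvanishing smooth multiple of

$$
I(E)=\int\sqrt P\;V(1+V^2)^{-3}\,dy,
$$

taken between the turning points. The function $\ell(y)=\partial_E\ln\sqrt P$ is strictly increasing, since $2\ell'=q/(E-qy)^2+h_1'/(h_1-E)^2$ and $h_1'\ge0$. At a zero of $I$, the decreasing function $V$ vanishes at some $y_0$ inside the orbit, and

$$
I'=\int\sqrt P\;V(1+V^2)^{-3}\,[\ell(y)-\ell(y_0)]\,dy<0 .
$$

Thus $I$ has exactly one zero, which is simple. The same holds for $b$ at small $\Lambda$, as asserted in (d).

We now turn to the quantum problem. Let $Q$ be Berezin-Toeplitz quantization on the spinor phase space $\mathbb{CP}^2$. We use the following known facts [13]. The map $Q$ is positive, $Q(1)=1$, and $\|Q(\varphi)\|\to\sup|\varphi|$. For smooth functions, operator products reproduce pointwise products, and $iN$ times commutators reproduce Poisson brackets. The norm errors are $O(1/N)$ and are controlled by finitely many derivatives.

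We write $\hat O\simeq\varphi$ when $\varphi$ is continuous and $\|\hat O-Q(\varphi)\|\to0$. Any two such operators commute as $N\to\infty$. The operators $\hat h$ and $\hat V$ are quantizations of polynomials with expansions in $1/N$. Therefore $\hat h\simeq h$, and $i[\hat H_0,Q(\varphi)]\simeq\dot\varphi$ for smooth $\varphi$. Over fixed times, evolution under $\hat H_0$ thus corresponds to the mean-field flow. Inequalities between functions need only be checked at zero magnetization, since we may add a large multiple of $(M/N)^2$ and an arbitrarily small constant.

To control exponentially small probabilities, choose a smooth function $f$ with $|f'|\le3$ and set

$$
\hat F=Nf(\hat h),\qquad Z=\mathrm{Tr}\,(\rho e^{\hat F}),\qquad \sigma=e^{\hat F/2}\rho\,e^{\hat F/2}/Z .
$$

The operator $Z\sigma$ obeys (1) with $[\hat H,\rho]$ replaced by $Z(\hat H_F\sigma-\sigma\hat H_F^\dagger)$. Here $\hat H_F$ contains $\hat V_F=e^{\hat F/2}\hat Ve^{-\hat F/2}$ in place of $\hat V$. Let also $\hat g=g(\hat H_0)$, where $g'(NE)=\psi(E)e^{Nf(E)}$ and $\psi$ is smooth. Then, exactly,

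$$
\dot Z=Z\langle\hat G\hat n\rangle_\sigma,\qquad \frac{d}{dt}\langle\hat g\rangle_\rho=Z\langle\hat J\hat n\rangle_\sigma,\tag{10}
$$

with $\hat G=i(\hat V_F^\dagger-\hat V_F)$ and $\hat J=ie^{-\hat F/2}[\hat V,\hat g]e^{-\hat F/2}$. Writing $s=f'(h)$, we claim

$$
\hat V_F\simeq V(-is/2),\qquad \hat G\simeq sj_s,\qquad \hat J\simeq\psi j_s .\tag{11}
$$

To prove this, let $\Pi_k$ project on $k\le\hat H_0<k+1$. Equation (3) gives $\|\Pi_k\hat V\Pi_l\|\le Ce^{-2|k-l|}$. Since $|f'|\le3$, the corresponding blocks of $\hat V_F$ and $\hat J$ are bounded by $C(1+|k-l|)e^{-|k-l|/2}$. It therefore suffices to treat each fixed $k-l$.

In such a block we may replace $f$ by its tangent at $k/N$, and $\psi$ by $\psi(k/N)$, with error $O(1/N)$. For linear $f$ of slope $s$ and constant $\psi$ one has exactly $\hat V_F=\hat V(-is/2)$ and $\hat J=-\psi\int_{-1/2}^{1/2}\dot{\hat V}(irs)\,dr$. Their Taylor series in $s$ converge uniformly in $N$, and passing to the limit term by term gives (11). By (3), $|sj_s|\le1/10$, so $\|\hat G\|\le1/8$ for large $N$.

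The weighted state $\sigma$ still contains few photons. Let $R=\langle2^{\hat n}\rangle_\sigma$ and $D=\langle\hat n2^{\hat n-1}\rangle_\sigma$. Jensen's inequality gives $2D\ge R\log_2R\ge R\langle\hat n\rangle_\sigma$. The equation of motion then gives

$$
\dot R\le-\tfrac74D+2\eta\sqrt{DR}+\tfrac18R\langle\hat n\rangle_\sigma\le-\tfrac32D+2\eta\sqrt{DR}.
$$

This is negative when $\log_2R>32\eta^2/9$. Hence $R\le2^{4\eta^2}\le1+15\eta^2$ at all times, and

$$
\langle\hat n\rangle_\sigma\le4\eta^2,\qquad\langle\hat a^{\dagger k}\hat a^k\rangle_\sigma\le15\eta^2k!\quad(k\ge1).\tag{12}
$$

In place of adiabatic elimination we use the atomic operator

$$
\hat A=\eta\int_0^\infty e^{-t}e^{-i(\hat H_0+\hat V_F)t}e^{i\hat H_0t}\,dt .
$$

It satisfies $i[\hat H_0,\hat A]=\eta-(1+i\hat V_F)\hat A$ and $\|\hat A\|\le16\eta/15$. The Dyson series and (11) give $\hat A/\eta\simeq\alpha^{(s)}$. Put $\hat B=\hat a-\hat A$ and $m_k=\langle\hat B^{\dagger k}\hat B^k\rangle_\sigma$. The binomial theorem, Cauchy-Schwarz and (12) give $m_k\le C\eta^22^kk!$ for $k\ge1$.

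Up to commutators of atomic operators, the adjoint generator of $Z\sigma$ acts on normally ordered polynomials in the field as

$$
i[\hat H_0,\cdot\,]+\hat G|a|^2+\big\{[\eta-(1+i\hat V_F)a]\,\partial_a+\text{c.c.}\big\}.
$$

Therefore

$$
\dot m_k=-k\langle\hat B^{\dagger k}(2-\hat G)\hat B^k\rangle_\sigma+\langle\hat a^\dagger\hat B^{\dagger k}\hat G\hat B^k\hat a\rangle_\sigma-\langle\hat G\hat n\rangle_\sigma m_k+o(\eta^2).
$$

The remainder consists of finitely many terms whose atomic coefficients vanish in norm as $N\to\infty$. Each contains a factor $\hat a^\dagger$ or $\eta$, and a further factor $\hat a$ or $\eta$. By (12), the remainder is thus $o(\eta^2)$ uniformly in $\eta$ and $t$. The second term is at most $(m_{k+1}+\|\hat A\|^2m_k)/4$, and the third is at most $m_k/2$. Thus

$$
\dot m_k\le-km_k+\tfrac14m_{k+1}+o(\eta^2).
$$

Let $m_k^*$ be the upper limit of $m_k/\eta^2$ as $N,t\to\infty$, taken uniformly over $\eta$ and initial states. Then $m_k^*\le m^*_{k+1}/(4k)$. Iterating gives $m_1^*\le C(k+1)2^{k+1}/4^k$ for every $k$, so $m_1^*=0$. For any atomic operator $\hat X\simeq X$ we conclude that

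$$
\langle\hat X\hat n\rangle_\sigma=\eta^2\big[\langle Q(X|\alpha^{(s)}|^2)\rangle_\sigma+o(1)\big].\tag{13}
$$

It remains to average over the spin oscillations, which we do by the perturbed test function method [14]. By (7), the continuous function $w=j_s|\alpha^{(s)}|^2$ has orbit average $\beta(h,s)$. Its time averages converge uniformly at zero magnetization, because the periods are bounded away from the ends and $w$ tends to zero at the ends.

Take a smooth approximation $\tilde w$ of $w$, and define $\varphi=\int_0^L(1-t/L)\,\tilde w(t)\,dt$ along the flow. Then $\tilde w+\dot\varphi$ is the average of $\tilde w$ over a time $L$. We can therefore make $w+\dot\varphi$ uniformly as close to $\beta(h,s)$ as we wish. Now set

$$
\mathcal G=\langle\hat g\rangle_\rho+Z\langle Q(K)\rangle_\sigma,\qquad K=\psi\,\frac{e^{\eta^2s\varphi}-1}{s}.
$$

The functions $K/\eta^2$ are smooth uniformly in $\eta$. By (10), (11) and (13), $\dot{\mathcal G}/Z$ is the expectation of $Q(\eta^2\psi w+\dot K+\eta^2swK)$, up to $o(\eta^2)$. With $T=\eta^2t$ this reads

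$$
\frac{d\mathcal G}{dT}=Z\Big[\big\langle Q\big(\psi\,e^{\eta^2s\varphi}(w+\dot\varphi)\big)\big\rangle_\sigma+o(1)\Big].\tag{14}
$$

The error is below any prescribed value for $N\ge N_0$ and $t\ge t_0$. Neither $N_0$ nor $t_0$ depends on $\eta$ or on the initial state. In addition, (10)–(12) give at all times

$$
|dZ/dT|,\quad |d\langle\hat g\rangle_\rho/dT|,\quad|\mathcal G-\langle\hat g\rangle_\rho|\ \le\ CZ .\tag{15}
$$

All four parts of the theorem follow from (14) and (15).

For (a), take $f=0$ and $\hat g=N\chi(\hat h)$ with $\chi$ smooth. By (15), the energy distributions are equicontinuous in $\tau=T/N$. By (14), with $\varphi$ chosen ever more accurately, each limit obeys $d\langle\chi\rangle/d\tau=\langle\chi'b\rangle$. The drift $b$ is smooth on $(0,q)$. It also satisfies $|b|\le C\|\dot y\|_2^2\le C'E(q-E)$, so its trajectories do not reach the ends in finite time. The method of characteristics gives (a).

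For (b) and (c), choose $f$ with $f'<s_*$ on $[d,q-d]$. Take $\psi=1$, and let $g$ vanish one unit below the lowest eigenvalue of $\hat H_0$. Then $Z\le C\langle\hat g\rangle_\rho$. Let $W$ be the maximum of $e^{Nf}$ within $d$ of the two ends. Since $\beta(h,f')<0$ on $[d,q-d]$, Eq. (14) gives

$$
d\mathcal G/dT\le-cZ+CW .
$$

Fix $t_1\ge t_0$, write $g_1$ for $\langle\hat g\rangle_\rho$ at $t_1$, and put $Y(T)=\int_{\eta^2t_1}^TZ\,dT'$. Integrating, and using (15) and $\hat g\ge0$, we obtain

$$
cY\le C\,dY/dT+C(g_1+WT).
$$

At fixed $N$ the quantity $Z$ is bounded, so $Y$ grows at most linearly. We may therefore multiply by $e^{-cT/C}$ and integrate from $T$ to infinity. This gives $Y\le C'[g_1+(1+T)W]$. By (15),

$$
\langle\hat g\rangle_{\rho(t)}\le C''\big[g_1+(1+\eta^2t)W\big].\tag{16}
$$

The bound extends to $t_1<t_0$, because $\langle\hat g\rangle_\rho$ grows by at most a constant factor before $t_0$.

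To obtain (b), take $d<\min(E/2,\,q-E)$. Let $f$ increase up to $3E/4$ and then decrease, with $f'=-3$ beyond $E$. This is compatible with $f'<s_*$. Both $W$ and $g(NE/2)$ are then exponentially smaller than $g(NE)$, while $\hat g\le2g(NE)$. Markov's inequality applied to (16) gives (b).

To obtain (c), take $s_*-d<f'<s_*$ on $[d,q-d]$, so that $f=\Phi+O(d)$. Initially $\langle\hat g\rangle_\rho\le CNW$, whereas $g(N(q-d))\ge We^{N[S-O(d)]}$. Markov's inequality again gives the result. The statements for the upper end follow by reversing the energy axis, with $\psi=-1$ and $f'>s_*$.

For (d), suppose $\Phi(0)\ge\Phi(q)$, the other case being its mirror image. With a single zero, $S=\int_0^q\max(s_*,0)\,dE$. Choose a strictly increasing $f$ with $f(0)=0$ and $0<f'-\max(s_*,0)<d$ on $[d/4,q-d]$. Then $f(q)=S+O(d)$. Take $\hat g=e^{\hat F}$, so that $\psi=s$ and $\mathcal G$ lies between two constant multiples of $Z$. Now $\beta>0$ on this interval, and (14) gives

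$$
d\mathcal G/dT\ge c\,\mathcal G-Ce^{Nf(d/4)}-e^{Nf(q)+o(N)}\Pr\nolimits_t(\hat h\ge q-d).
$$

At $t_0$ we have $\mathcal G\ge c'e^{Nf(d/2)}$. As long as the probability stays below $e^{-N(S+\xi)}$, both negative terms are negligible and $\mathcal G$ grows at least as $e^{cT/2}$. Since $\mathcal G\le e^{Nf(q)+o(N)}$, this cannot last beyond $T=CN$. This completes the proof.

We can now compare the two mechanisms. In Ref. [4], with $\lambda>0$, a phase-dependent branch with spin-0 fraction $x=1-y$ and photon number $n=\eta^2/(1+V^2)$ obeys

$$
q+Un/N=\lambda(1+\cos\theta)(1-2x),\qquad\theta=0,\pi .
$$

Branches with $\theta=\pi$ need $\eta^2\ge Nq/|U|$. Those with $\theta=0$ satisfy $x\le|U|\eta^2/(4N\lambda)$. Because $|dn/dx|\le3\sqrt3|U|\eta^2/8$, two of them can coexist only if

$$
\eta^2>\frac{32N\lambda}{3\sqrt3\,U^2}.
$$

For the parameters of Ref. [4] this threshold is about $0.25$ photons at $N=1000$. At fixed $\lambda$ and $U$ it grows linearly with $N$. The polar and twin-Fock states are also stationary in that conservative theory, but they attract nothing.

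Here, by contrast, the two attractors differ by the entire population for every $0<\eta\le1$. A weaker pump slows the restoring drift and the noise by the same factor, so the barrier is unchanged. Capture takes a time of order $N/\eta^2$, whereas switching takes at least $e^{N(S-\xi)}/\eta^2$. The window $U<\delta<0$ is exact. Neither (9) nor the drift law in (a) uses it, and together they show that one end repels as soon as $\delta>0$ or $\delta<U$.

The barrier is simple to evaluate for slow spin dynamics. As $\Lambda\to0$, expanding (5) gives $\beta=b+s\|u\|_2^2+O(\Lambda^3)$, and (8) gives

$$
s_*\to\frac{4\int\sqrt P\,V(1+V^2)^{-3}dy}{\int\sqrt P\,(1+V^2)^{-2}dy}.
$$

If in addition $\lambda/q\to0$, each orbit shrinks to $y=E/q$, and

$$
\frac Sq\to\frac{2}{|U|}\ln\!\big[1+\min\{\delta^2,(U-\delta)^2\}\big].
$$

For $U=-5$ at the center of the window, this limit is $0.79$. With $q=2\times10^{-3}$ it corresponds to $NS\approx1.6$ at $N=10^3$ and $NS\approx80$ at $N=5\times10^4$. Strong protection thus needs a larger condensate than that of Ref. [4], but no more light.

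In summary, a spin-1 condensate in a ring cavity has a matter wave bistability with complete population contrast and no photon number threshold. Both states withstand the quantum noise of the cavity for exponentially long times, and the switching exponent is optimal when the spin dynamics is sufficiently slow. The theorem is asymptotic in $N$ at fixed $\lambda$, $q$, $U$ and $\delta$, and we have not estimated its prefactors. Part (d) concerns states at a small macroscopic distance from an attractor, so it gives no upper bound on the lifetime of a state prepared exactly there. Atom loss, spontaneous emission and higher spatial modes lie outside Eq. (1), and they will limit how weak a pump is useful in an experiment.

**References**

[1] S. Gupta, K. L. Moore, K. W. Murch, and D. M. Stamper-Kurn, Phys. Rev. Lett. **99**, 213601 (2007).

[2] F. Brennecke, S. Ritter, T. Donner, and T. Esslinger, Science **322**, 235 (2008).

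[3] J. Kerckhoff, M. A. Armen, and H. Mabuchi, arXiv:1012.4873.

[4] L. Zhou, H. Pu, H. Y. Ling, and W. Zhang, Phys. Rev. Lett. **103**, 160403 (2009).

[5] L. Zhou, H. Pu, H. Y. Ling, K. Zhang, and W. Zhang, arXiv:1005.4121.

[6] Z.-C. Li, Q.-H. Jiang, Z. Lan, W. Zhang, and L. Zhou, arXiv:1909.13191.

[7] K. Zhang, L. Zhou, H. Y. Ling, H. Pu, and W. Zhang, arXiv:1104.5301.

[8] J. Kohler, N. Spethmann, S. Schreppler, and D. M. Stamper-Kurn, Phys. Rev. Lett. **118**, 063604 (2017).

[9] J. Wolf, O. H. Eilbott, J. A. Isaacs, K. P. Mours, J. Kohler, and D. M. Stamper-Kurn, arXiv:2307.04808.

[10] M. Marthaler and M. I. Dykman, Phys. Rev. A **73**, 042108 (2006). The condition $\beta(E,s_*)=0$ is the analog of their equation for quantum activation.

[11] K. Ptaszyński, M. Chudak, and M. Esposito, arXiv:2604.15091; M. Chudak, M. Esposito, and K. Ptaszyński, arXiv:2610.21684.

[12] D. D. Noachtar and A. A. Clerk, arXiv:2606.07736.

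[13] M. Bordemann, E. Meinrenken, and M. Schlichenmaier, Commun. Math. Phys. **165**, 281 (1994); T. Barron, X. Ma, G. Marinescu, and M. Pinsonnault, arXiv:1310.3571; L. Charles, arXiv:1409.8507.

[14] H. J. Kushner, *Approximation and Weak Convergence Methods for Random Processes* (MIT Press, 1984); J. Feng and T. G. Kurtz, *Large Deviations for Stochastic Processes* (AMS, 2006).
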